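\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*),leftmargin=*,itemsep=0.2ex}
\setlist[enumerate,2]{label=(\alph*),leftmargin=*,itemsep=0.2ex}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
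\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Extrinsic curvature pinching beyond\\ nonnegative isotropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study compact submanifolds of dimension $n\geq5$ and arbitrary codimension in a Riemannian manifold whose isotropic curvature is bounded below by a constant $c$ of any sign. The condition $S\leq4c+n^2H^2/(n-2)$ marks the point where the Gauss equation stops giving nonnegative isotropic curvature. We show that it can be relaxed by a term of order $c^2/(|c|+\max|\tau|)$, where $\tau$ is the scalar curvature, and that this order is optimal. Under the relaxed condition, either the submanifold carries a metric of positive isotropic curvature, or $c=0$ and the immersion belongs to one of two rigid types. This corrects and strengthens a recent classification of Vlachos. We also treat dimension four, realize all standard connected sums, and show that the weaker Howard--Wei conditions do not force the integral homology to vanish in general ambient manifolds.
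\end{abstract}

\tableofcontents

\section{Introduction}

A pointwise bound on the second fundamental form limits the topology of a compact submanifold. One would like to know how far such a bound can be relaxed, and what happens when it is attained. These questions go back to the work of Simons \cite{Sim} and of Chern, do Carmo and Kobayashi \cite{CdCK} on minimal submanifolds of spheres.

This paper concerns isometric immersions $f\colon M^n\to\bar M^{n+m}$ of compact connected manifolds, $n\geq4$, and the condition
\begin{equation}\label{star}
S\leq4c+\frac{n^2H^2}{n-2}.\tag{$*$}
\end{equation}
Here $S=\|\alpha_f\|^2$, where $\alpha_f$ is the second fundamental form, $H$ is the length of $\mathcal H_f=\frac1n\tr\alpha_f$, and $c$ bounds the ambient curvature from below.

In simply connected space forms with $c\geq0$, Howard and Wei \cite{HW} excluded stable $k$-currents under the conditions
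\begin{equation}\label{HW}
S<2kc+\frac{n^2H^2}{n-k},\qquad1\leq k\leq n/2.
\end{equation}
For $k=2$ and $n\geq8$, Langford, Lynch and Nguyen \cite{LLN} classified such submanifolds of spheres by mean curvature flow. In general ambient manifolds, the known approach to the diffeomorphism type uses the fact that \eqref{star} forces nonnegative isotropic curvature \cite{XZ,GX}. The equality case was analyzed by Vlachos \cite{V1,V2}, who also obtained the vanishing of Betti numbers under sharp pinching in \cite{V3}.

The closest result to ours is Theorem~1 of \cite{V1}. It assumes \eqref{star}, with $n\geq5$ and $c\geq0$ a lower bound for the ambient curvature operator. It asserts that $M^n$ is diffeomorphic to a spherical space form, or that its universal cover splits off a line isometrically, or that equality holds everywhere and the immersion is rigid. This statement needs a correction. Consider the boundary of the tube of radius $r$ about a unit circle in $\R^{n+1}$. As $r\to0$, we have
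\[
r^2S\to n-1,\qquad r^2n^2H^2\to(n-1)^2,
\]
so \eqref{star} holds strictly with $c=0$ for small $r$. The fundamental group is $\Z$, and the universal cover does not split, since all sectional curvatures are positive at some point. The same example applies to Theorem~2 of \cite{V1}, where $n=4$. The cause is that a theorem from \cite{BS2} is applied to manifolds with nonnegative isotropic curvature, whereas its hypothesis concerns $M\times\R^2$.

We give the correct conclusion, weaken the ambient hypothesis, and go beyond \eqref{star}. We first fix some terminology. We call $c$ an \emph{isotropic lower bound along $f$} if the isotropic curvature of $\bar M$ is at least $c$ on all isotropic planes tangent to $M$. The normalization is such that the unit sphere has isotropic curvature $1$, so every lower bound for the curvature operator is an isotropic lower bound. For a normal vector $\delta$, we set
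\[
E_\delta=\{X:\alpha_f(X,Y)=\<X,Y\>\delta\text{ for all }Y\},
\]
and $\mathcal D_f=E_0$ is the relative nullity subspace. A \emph{model factor} is a compact, simply connected, irreducible Riemannian manifold that is diffeomorphic to a sphere, or is K\"ahler and biholomorphic to a complex projective space, or is a symmetric space. We write $\pi\colon\tilde M\to M$ for the universal covering and $\tau$ for the scalar curvature of $M$.

\begin{theorem}\label{main}
For every $n\geq5$ there is a constant $\varepsilon_n>0$ with the following property. Let $f\colon M^n\to\bar M^{n+m}$ be an isometric immersion of a compact Riemannian manifold, and let $c\in\R$ be an isotropic lower bound along $f$. Suppose that
\begin{equation}\label{two}
S\leq4c+\frac{n^2H^2}{n-2}+\varepsilon_n\frac{c^2}{|c|+\max_M|\tau|}\tag{$**$}
\end{equation}
at every point, the last term being zero if $c=0$. Then one of the following holds:
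\begin{enumerate}
\item $M^n$ admits a metric of positive isotropic curvature.
\item We have $c=0$, equality holds in \eqref{star} everywhere, and one of the following occurs:
\begin{enumerate}
\item The immersion $f$ is totally geodesic, and $\tilde M$ is isometric to $P\times N_1\times\dots\times N_r$, $r\geq0$, where the $N_i$ are model factors and $P$ is a point, a Euclidean space or a surface.
\item The immersion $f$ is not totally geodesic, and $\tilde M$ is isometric to $\Sigma^2\times N^{n-2}$, with $N$ diffeomorphic to $\Sf^{n-2}$. Moreover, $\pi_*(T\Sigma)\subset\mathcal D_f$ and $\pi_*(TN)\subset E_\delta$, where $\delta=n\mathcal H_f/(n-2)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The main point is the last term in \eqref{two}. Once it is present, the Gauss equation no longer gives nonnegative isotropic curvature, and the known classification theorems do not apply to the induced metric. We show that the Ricci flow removes the negative part in a definite time. The proof uses a barrier built from the second fundamental form, whose complex Hessian forces a reaction term of size $c^2$.

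A \emph{standard connected sum} is a finite connected sum of compact manifolds that are quotients of $\Sf^n$ or $\Sf^{n-1}\times\R$ by standard isometries. The theorem of Brendle and Tsiamis \cite{BT}, recalled in Theorem~\ref{known} below, gives the following consequence.

\begin{corollary}\label{cor}
In Theorem~\ref{main}, assume that $c\neq0$, or that \eqref{star} is strict at some point. If $M^n$ contains no nontrivial incompressible $(n-1)$-dimensional space form, for instance if $\pi_1(M)$ is torsion-free, then $M^n$ is diffeomorphic to a standard connected sum. If $M^n$ is simply connected, it is diffeomorphic to $\Sf^n$.
\end{corollary}

Huang \cite{Hu} has proposed an argument that removes the hypothesis on space forms. We do not use it.

In dimension four, the products $\Sf^2\times\Sf^2\subset\Sf^5$ attain equality in \eqref{star} for every value of $H$, so no term can be added. The rigid cases below are those found in \cite{V1,V2} under other ambient hypotheses. An immersion of a K\"ahler manifold is \emph{$(2,0)$-geodesic} if $\alpha_f(JX,JY)=\alpha_f(X,Y)$.

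\begin{theorem}\label{four}
Let $f\colon M^4\to\bar M^{4+m}$ be an isometric immersion of a compact Riemannian manifold satisfying \eqref{star}, where $c\in\R$ is an isotropic lower bound along $f$. Then one of the following holds:
\begin{enumerate}
\item $M^4$ is diffeomorphic to a standard connected sum.
\item Equality holds in \eqref{star} everywhere, and one of the following occurs:
\begin{enumerate}
\item $M^4$ is K\"ahler and biholomorphic to $\CP^2$, and $f$ is $(2,0)$-geodesic.
\item $\tilde M$ is isometric to a product of surfaces $\Sigma_1\times\Sigma_2$, and there are normal fields $\delta_1,\delta_2$ along $f\circ\pi$ with $T\Sigma_i\subset E_{\delta_i}$ and $\<\delta_1,\delta_2\>=-c$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The next theorem shows in what sense these results are optimal.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item For $n\geq5$ and $c\neq0$, there is a family of compact hypersurfaces of a complete $(n+1)$-manifold of constant curvature $c$, none admitting positive isotropic curvature, such that $S$, $H$ and $\tau$ are constant on each member and
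\[
\tau\to\infty,\qquad\tau\Big(S-4c-\frac{n^2H^2}{n-2}\Big)\to2(n-3)(n-4)c^2.
\]
\item For any $c\geq0$, $H_0\geq0$ and $\eta>0$, the manifold $\CP^2\times\Sf^1$, which admits no positive isotropic curvature, has an embedding with isotropic lower bound $c$ such that $H=H_0$ and $S=4c+25H_0^2/3+\eta$.
\item For $n\geq4$ and $c\geq0$, every standard connected sum embeds in a manifold with curvature operator at least $c$ so that \eqref{star} holds strictly.
\end{enumerate}
\end{theorem}

By (i), the last term in \eqref{two} is optimal up to the value of $\varepsilon_n$. By (ii), for $n=5$ it cannot be replaced by a function of $c$ and $H$ that is positive for some $c\geq0$ and some $H$. By (iii), no standard connected sum can be omitted from the conclusions, even under the hypotheses of \cite{V1}.

We now turn to the problem, raised in \cite{V1}, of the restrictions imposed by \eqref{HW} for $k\geq3$. The Betti numbers $b_k,\dots,b_{n-k}$ of an oriented submanifold vanish by \cite{V3}, and in simply connected space forms $H_k(M;\Z)=0$ by \cite{HW}. The integral statement fails in general ambient manifolds, even for simply connected $M$.

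\begin{theorem}\label{higher}
Let $n\geq6$, $c\geq0$, let $d\geq2$ be an integer, and let $\Gamma$ be a finitely presented group. There is a compact oriented submanifold $M^n$ of a manifold with curvature operator at least $c$ such that \eqref{HW} holds for all $3\leq k\leq n/2$, $\pi_1(M)\cong\Gamma$, and $H_p(M;\Z)$ contains $\Z_d$ for all $3\leq p\leq n-3$.
\end{theorem}

As in \cite{V1}, ambient manifolds need not be complete, and those constructed for Theorem~\ref{sharp}(ii)--(iii) and Theorem~\ref{higher} are not. We do not determine the best value of $\varepsilon_n$. We also leave open whether, when $c>0$ bounds the curvature operator, alternative (i) of Theorem~\ref{main} holds throughout the range in which \cite{V3} gives $b_2=\dots=b_{n-2}=0$.

The paper is organized as follows. Section~2 contains the algebraic estimates and the facts we need about nonnegative isotropic curvature. Theorem~\ref{four} is proved in Section~3 and Theorem~\ref{main} in Section~4. Section~5 contains the examples that prove Theorems~\ref{sharp} and~\ref{higher}.

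\section{Preliminaries and auxiliary results}

Throughout, $C$ denotes positive constants that depend only on $n$.

\subsection{Isotropic curvature}

Let $V$ be a Euclidean space of dimension $n\geq4$. On $V\otimes\C$ and its tensor powers we write $(\cdot,\cdot)$ for the complex bilinear product and $\<x,y\>=(x,\bar y)$ for the Hermitian one. A complex two-plane $\sigma$ is \emph{isotropic} if $(\cdot,\cdot)$ vanishes on it. A unitary basis of $\sigma$ has the form
\[
\zeta_1=(e_1+\mathsf ie_2)/\sqrt2,\qquad\zeta_2=(e_3+\mathsf ie_4)/\sqrt2,
\]
with $e_1,\dots,e_4$ orthonormal. These vectors span a subspace $V_\sigma$, on which $\sigma$ determines an orthogonal complex structure $J_\sigma$. We let $e_p$, $5\leq p\leq n$, be an orthonormal basis of $V_\sigma^\perp$. The annihilator of $\sigma$ with respect to $(\cdot,\cdot)$ is
\[
\sigma^\circ=\sigma\oplus(V_\sigma^\perp\otimes\C).
\]
The isotropic curvature of an algebraic curvature operator $\cR$ is
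\[
K(\sigma)=\<\cR v,v\>=\tfrac14(R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}),\qquad v=\zeta_1\wedge\zeta_2.
\]

The mean value of $K$ is $\tau/(n(n-1))$. Thus $K\geq0$ and $\tau=0$ imply $K\equiv0$, and then the Weyl tensor vanishes \cite[Proposition 2.5]{MW}. In that case $2K(\sigma)$ is the trace of the Schouten tensor on $V_\sigma$, so $\cR=0$ if $n\geq5$. By compactness,
\begin{equation}\label{proper}
\|\cR\|\leq C\tau\qquad\text{if }K\geq0\text{ and }n\geq5.
\end{equation}

If $TM=D_1\oplus D_2$ is a parallel orthogonal splitting, then $\cR$ vanishes on $D_1\wedge D_2$. Hence
\begin{align}
4K(\sigma)&=R_{1313}+R_{2323}&&\text{if }e_1,e_2,e_3\in D_1,\ e_4\in D_2,\label{p1}\\
4K(\sigma)&=R_{1313}+R_{2424}&&\text{if }e_1,e_3\in D_1,\ e_2,e_4\in D_2,\label{p2}\\
K(\sigma)&=0&&\text{if }e_1,e_2\in D_1,\ e_3,e_4\in D_2.\label{p3}
\end{align}

We identify $\Lambda^2V\otimes\C$ with $\fg=\mathfrak{so}(n,\C)$. After Uhlenbeck's trick \cite{Ha}, the curvature operator of a Ricci flow satisfies
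\begin{equation}\label{evol}
\partial_t\cR=\Delta\cR+2(\cR^2+\cR^\#),\qquad
\<\cR^\#v,v\>=\tfrac12\tr(L\cR L^*\cR),
\end{equation}
where $L=\ad_v$ and $L^*=-\ad_{\bar v}$. This form of $\cR^\#$ is taken from Wilking \cite{Wi}.

\begin{theorem}\label{known}
Let $(M^n,g)$, $n\geq4$, be compact with $K\geq0$.
\begin{enumerate}
\item \emph{\cite{BS1,BS2,Ng}} The Ricci flow $g(t)$ starting at $g$ has $K\geq0$. For $t>0$, the set of planes with $K=0$ is invariant under parallel translation for $g(t)$.
\item \emph{\cite{Br}} If $g$ is Einstein, it is locally symmetric.
\item \emph{\cite{Se}} If $g$ is K\"ahler and locally irreducible, then $M$ is biholomorphic to $\CP^{n/2}$ or isometric to a compact Hermitian symmetric space.
\item \emph{\cite{MM}} If $K>0$, then $\pi_2(M)=0$.
\item \emph{\cite{CTZ,Br2,BT}} If $K>0$, and either $n=4$ or $M$ contains no nontrivial incompressible $(n-1)$-dimensional space form, then $M$ is diffeomorphic to a standard connected sum. In particular, a simply connected $M$ with $K>0$ is diffeomorphic to $\Sf^n$.
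\end{enumerate}
\end{theorem}

\subsection{The Gauss equation on isotropic planes}

Let $\beta$ be a symmetric bilinear form on $V$ with values in a Euclidean space, and let $B_\nu$ be its components in an orthonormal basis. Define
\[
q(\beta)=\|\beta\|^2-\tfrac12\|\tr\beta\|^2,\qquad
u_\beta(\sigma)=\big\|\beta|_{\sigma^\circ\times\sigma^\circ}\big\|^2,
\]
and let $h_\nu$ be the Hermitian $2\times2$ matrix with entries $B_\nu(\zeta_a,\bar\zeta_b)$.

Let $\beta^\sigma$ be the orthogonal projection of $\beta$ onto the forms that vanish on $V_\sigma^\perp\times V$ and are $J_\sigma$-invariant on $V_\sigma$, and put $\beta'=\beta-\beta^\sigma$. In the basis $\zeta_a,\bar\zeta_a,e_p$, the form $\beta^\sigma$ consists of the entries $\beta(\zeta_a,\bar\zeta_b)$. Every other entry of $\beta$, or its conjugate, is an entry on $\sigma^\circ\times\sigma^\circ$. Therefore
\begin{equation}\label{basic}
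u_\beta(\sigma)\leq\|\beta'\|^2\leq2u_\beta(\sigma),\qquad
\|B_\nu^\sigma\|^2=2\tr h_\nu^2,\qquad\tr B_\nu^\sigma=2\tr h_\nu.
\end{equation}
If $n\geq5$, every vector lies in some $V_\sigma^\perp$, and so
\begin{equation}\label{norm}
\|\beta\|^2\leq C\max_\sigma u_\beta(\sigma).
\end{equation}

The following identity retains the remainder in the inequality of \cite{XZ,GX}. The case of a vanishing remainder is described in \cite{V1,V2}.

\begin{lemma}\label{gauss}
For an isometric immersion $f$, put $\delta=n\mathcal H_f/(n-2)$ and $\beta=\alpha_f-\<\cdot,\cdot\>\delta$. Then $\tr\beta=-2\delta$, $q(\beta)=S-n^2H^2/(n-2)$, and
\begin{equation}\label{id}
4K_M(\sigma)=4K_{\bar M}(f_*\sigma)-q(\beta)+\|\beta'\|^2+\tfrac12\|\tr\beta'\|^2.
\end{equation}
In particular, if $c$ is an isotropic lower bound along $f$ and \eqref{star} holds, then $K_M\geq\frac14u_\beta$. If moreover $K_M(\sigma)=0$, then $\beta=\beta^\sigma$ and equality holds in \eqref{star} at that point.
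\end{lemma}

\begin{proof}
The first two formulas follow from $\tr\alpha_f=(n-2)\delta$. By the Gauss equation,
\[
K_M(\sigma)-K_{\bar M}(f_*\sigma)=\sum_\nu\det(h_\nu+\delta_\nu\Id),
\]
where the $\delta_\nu$ are the components of $\delta$. For each $\nu$,
\[
4\det(h_\nu+\delta_\nu\Id)=2(\tr h_\nu+\delta_\nu)^2+2\delta_\nu^2-2\tr h_\nu^2.
\]
By \eqref{basic}, the three terms on the right are $\frac12(\tr B_\nu')^2$, $\frac12(\tr B_\nu)^2$ and $\|B_\nu'\|^2-\|B_\nu\|^2$. Summing over $\nu$ gives \eqref{id}.
\end{proof}

\subsection{A second variation estimate}

Wilking \cite{Wi} proved that $\<\cR^\#v,v\>\geq0$ at a zero of $K\geq0$ by taking second variations along orbits of $SO(n,\C)$. We make his argument quantitative. The reason this is possible is that $u_\beta$ is the squared norm of a holomorphic section over the space of isotropic planes.

Given $\beta$ and $\sigma$, choose the unitary basis of $\sigma$ so that
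\[
\sum_\nu h_\nu^2=\operatorname{diag}(m_1,m_2).
\]
Let $v=\zeta_1\wedge\zeta_2$, and let $\fm$ be the image of $L=\ad_v$. Up to signs, $L$ maps
\begin{equation}\label{L}
\bar\zeta_1\wedge e_p\mapsto\zeta_2\wedge e_p,\qquad\bar\zeta_2\wedge e_p\mapsto\zeta_1\wedge e_p.
\end{equation}
Let $\cP\geq0$ be the Hermitian endomorphism of $\fg$ that equals $m_2/2$ on all $\zeta_1\wedge e_p$, equals $m_1/2$ on all $\zeta_2\wedge e_p$, and vanishes on the orthogonal complement of these bivectors.

\begin{lemma}\label{key}
Let $n\geq5$ and $\ell\in\R$. Suppose that the isotropic curvature of $\cR$ satisfies $K\geq\ell+u_\beta$, with equality at $\sigma$. Put $u=u_\beta(\sigma)$. Then:
\begin{enumerate}
\item $\<\cR X,X\>\geq\<\cP X,X\>-(|\ell|+Cu)\|X\|^2$ for all $X\in\fm$.
\item $\<\cR^\#v,v\>\geq\frac1{128}q(\beta)^2-C\big(\|\cR\|+\|\beta\|^2+|\ell|\big)(u+|\ell|)$.
\end{enumerate}
\end{lemma}

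\begin{proof}
All constants below are independent of $\sigma$, because $O(V)$ acts transitively on the unitary bases of isotropic planes.

(i) Write $X=[Y,v]$ with $Y\in\fg$ and $\|Y\|\leq C\|X\|$. For $z\in\C$, let $g_z=\exp(zY)\in SO(n,\C)$. The plane $g_z\sigma$ is isotropic, with annihilator $g_z\sigma^\circ$. The curve $v_z=g_z\zeta_1\wedge g_z\zeta_2$ is holomorphic, with derivative $X$ at $0$. Put $U(z)=\|v_z\|^2u_\beta(g_z\sigma)$. The function
\[
\<\cR v_z,v_z\>-\ell\|v_z\|^2-U(z)
\]
is nonnegative and vanishes at $z=0$. Hence
\begin{equation}\label{hess}
\<\cR X,X\>-\ell\|X\|^2\geq\partial_z\partial_{\bar z}U(0).
\end{equation}

The restriction $\Psi(z)$ of $\beta(g_z\cdot,g_z\cdot)$ to $\sigma^\circ\times\sigma^\circ$ is holomorphic in $z$, and $\|\Psi(0)\|^2=u$. Pulling the Hermitian product of $g_z\sigma^\circ$ back to $\sigma^\circ$, we can write
\[
U(z)=\sum_\nu\<A(zY)\Psi_\nu(z),\Psi_\nu(z)\>.
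\]
Here $A$ is a smooth function on $\fg$ with Hermitian values, it does not depend on $\beta$, and $A(0)=\Id$. Writing $\dot\Psi$ for the derivative of $\Psi$ at $0$, we get
\begin{equation}\label{U}
\partial_z\partial_{\bar z}U(0)\geq\|\dot\Psi\|^2-C\|Y\|\|\dot\Psi\|\sqrt u-C\|Y\|^2u
\geq\tfrac12\|\dot\Psi\|^2-C\|Y\|^2u.
\end{equation}

Let $y_{bp}=(Y\zeta_b,e_p)$. Since $Y$ is skew-symmetric, the coefficient of $\bar\zeta_b$ in $Ye_p$ is $-y_{bp}$. Splitting $\beta=\beta^\sigma+\beta'$, we find
\[
\dot\Psi_\nu(\zeta_a,e_p)=-\sum_b(h_\nu)_{ab}\,y_{bp}+B_\nu'(Y\zeta_a,e_p)+B_\nu'(\zeta_a,Ye_p).
\]
Each of these entries occurs twice in $\|\dot\Psi\|^2$. The inequality $2|x+y|^2\geq|x|^2-2|y|^2$ and \eqref{basic} therefore give
\[
\|\dot\Psi\|^2\geq\sum_p\big(m_1|y_{1p}|^2+m_2|y_{2p}|^2\big)-C\|Y\|^2u.
\]
The coefficients of $\zeta_1\wedge e_p$ and $\zeta_2\wedge e_p$ in $X=Y\zeta_1\wedge\zeta_2+\zeta_1\wedge Y\zeta_2$ are $y_{2p}$ and $-y_{1p}$. So the last sum equals $2\<\cP X,X\>$, and (i) follows from \eqref{hess} and \eqref{U}.

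(ii) Let $s=|\ell|+Cu$ and $\cR_s=\cR+s\,\Id$, so that $\cR_s\geq\cP$ on $\fm$. Since $\cR_s$ is real, it dominates the conjugate operator $\bar\cP$ on $\bar\fm$, which is the image of $L^*$. Thus $L\cR_sL^*\geq L\bar\cP L^*\geq0$, and both operators have image in $\fm$. Using \eqref{L}, we obtain
\[
\tr(L\cR_sL^*\cR_s)\geq\tr(L\cR_sL^*\cP)\geq\tr(L\bar\cP L^*\cP)=\tfrac12(n-4)m_1m_2.
\]
As $n\geq5$, it follows from \eqref{evol} that
\begin{equation}\label{source}
\<\cR^\#v,v\>\geq\tfrac14m_1m_2-Cs(\|\cR\|+s).
\end{equation}

Minkowski's determinant inequality, applied to the positive semidefinite $2\times2$ matrices $h_\nu^2$, gives $\sqrt{m_1m_2}\geq\sum_\nu|\det h_\nu|$. By \eqref{basic},
\[
q(\beta^\sigma)=-4\sum_\nu\det h_\nu,\qquad|q(\beta)-q(\beta^\sigma)|\leq C\|\beta\|\sqrt u.
\]
Hence $q(\beta)^2\leq32m_1m_2+C\|\beta\|^2u$. Since $u\leq\|\beta\|^2$, this and \eqref{source} prove (ii).
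\end{proof}

\subsection{Manifolds without positive isotropic curvature}

The two propositions in this subsection are essentially contained in \cite{MW,Se,Br}. We include proofs to obtain the form we need. Let $\cZ$ be the set of isotropic planes all of whose parallel translates have $K=0$.

\begin{proposition}\label{Z}
Let $(M^n,g)$, $n\geq4$, be compact with $K\geq0$, and suppose that $M$ admits no metric with $K>0$. Then $\cZ$ contains a plane at every point, and the restricted holonomy group is neither $SO(n)$ nor $SO(n-1)$.
\end{proposition}

\begin{proof}
Fix $x\in M$ and times $t_j\downarrow0$. By Theorem~\ref{known}(i), there is a plane $\sigma_j$ at $x$, isotropic for $g(t_j)$, all of whose $g(t_j)$-parallel translates have $K=0$. Parallel translation along a fixed path depends continuously on $t$, so any limit of the $\sigma_j$ lies in $\cZ$.

Suppose that the restricted holonomy group is $SO(n)$ or $SO(n-1)$. The average of $\cR_x$ over this group has scalar curvature $\tau(x)$, and it is a multiple of the curvature operator of $\Sf^n$ or of $\Sf^{n-1}\times\R$. These two spaces have $K>0$, whereas the average has $K=0$ on the planes of $\cZ$. Hence $\tau\equiv0$, so $K\equiv0$ and the Weyl tensor vanishes.

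In the case of $SO(n-1)$, \eqref{p1} now gives $\Ric=0$. In the case of $SO(n)$, the metrics $g(t)$ also have this holonomy for small $t$, by the Ambrose--Singer theorem. They are therefore scalar flat too, and $\partial_t\tau=\Delta\tau+2\|\Ric\|^2$ gives $\Ric=0$. In both cases $g$ is flat, a contradiction.
\end{proof}

\begin{proposition}\label{structure}
Under the same hypotheses, $\tilde M$ is a product as in part (ii)(a) of Theorem~\ref{main}. If $\tilde M$ is irreducible, it is a compact symmetric space or a K\"ahler manifold biholomorphic to $\CP^{n/2}$.
\end{proposition}

\begin{proof}
Let $\tilde M$ be irreducible. If it is Einstein, then it is symmetric by Theorem~\ref{known}(ii), and it is compact because $\tau\geq0$. Otherwise, Berger's classification and Proposition~\ref{Z} leave only the holonomy group $U(n/2)$. Then $M$ or a double cover is K\"ahler, and Theorem~\ref{known}(iii) applies.

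Let $\tilde M$ be reducible. By \eqref{p1}, its de Rham factors of dimension at least three have $\Ric\geq0$. If $\Ric\geq0$ on $M$, the Cheeger--Gromoll theorem shows that all non-Euclidean factors are compact. Otherwise, $\tilde M=P\times N$, where the surface $P$ has negative curvature somewhere. By \eqref{p2}, the sectional curvature of $N$ then has a positive lower bound, so $N$ is compact.

It remains to see that each compact irreducible factor is a model factor. In dimension two this is clear, and in dimension three it follows from \cite{Ha}. A factor of higher dimension has $K\geq0$. If it admits a metric with $K>0$, it is a sphere by Theorem~\ref{known}(v). If not, the first paragraph applies to it.
\end{proof}

\section{The case $n=4$}

\begin{proof}[Proof of Theorem~\ref{four}]
By Lemma~\ref{gauss}, $K_M\geq0$. If $M$ admits a metric with $K>0$, then (i) holds by Theorem~\ref{known}(v). Assume that it does not. By Proposition~\ref{Z} and Lemma~\ref{gauss}, equality holds in \eqref{star} everywhere, and $\alpha_f$ is $J_\sigma$-invariant whenever $K_M(\sigma)=0$.

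Suppose that $\tilde M$ is irreducible. The round sphere is excluded by Proposition~\ref{Z}, so $\tilde M$ is K\"ahler and biholomorphic to $\CP^2$ by Proposition~\ref{structure}. Every self-map of $\CP^2$ has a fixed point, and thus $M=\tilde M$. The plane $\sigma=T^{1,0}M$ has $K_M(\sigma)=0$, which gives (ii)(a).

Suppose that $\tilde M$ is reducible. Its holonomy group is not $SO(3)$, so it is a product of surfaces $\Sigma_1\times\Sigma_2$, with complex structures $J_1,J_2$. By \eqref{p3}, the second fundamental form is invariant under both $J_1\oplus J_2$ and $J_1\oplus(-J_2)$. Hence it vanishes on $T\Sigma_1\times T\Sigma_2$, and $T\Sigma_i\subset E_{\delta_i}$ for some normal fields $\delta_i$. Finally, $4c=S-8H^2=-4\<\delta_1,\delta_2\>$, which gives (ii)(b).
\end{proof}

\section{The case $n\geq5$}

Theorem~\ref{main} follows from the two propositions below, according to whether $c$ vanishes. In both, $\beta$ is the form defined in Lemma~\ref{gauss}.

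\subsection{Submanifolds with $c\neq0$}

\begin{proposition}\label{flow}
Let $n\geq5$. There is $\varepsilon_n>0$ such that, if $c\neq0$ is an isotropic lower bound along $f$ and \eqref{two} holds, then the Ricci flow starting at the induced metric of the compact manifold $M^n$ reaches a metric of positive isotropic curvature.
\end{proposition}

\begin{proof}
Condition \eqref{two} is scale invariant, so we may assume that $|c|+\max|\tau|=1$. We take $\varepsilon=\varepsilon_n\leq1$ and fix its value in Step~3.

\smallskip
\noindent\emph{Step 1: the initial barrier.}
The quantities $\|\beta\|^2$, $q(\beta)$ and $u_\beta(\sigma)$ are linear functions of the tensor
\[
G_\beta=\sum_\nu B_\nu\otimes B_\nu,
\]
which we view as a positive semidefinite endomorphism of $\mathrm{Sym}^2TM$. We write these functions as $\tr G$, $q(G)$ and $u_G(\sigma)$. At any point, every positive semidefinite $G$ equals $G_\beta$ for some form $\beta$.

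Let $\gamma(X,Y)$ be the traceless part of the symmetric product of $X$ and $Y$, scaled so that $\|\gamma\|=1$. Then $q(\gamma)=1$ and $u_\gamma\leq1$. Put
\[
q_0=4c+\varepsilon c^2,\qquad G_0=G_\beta+(q_0-q(\beta))\,G_\gamma.
\]
By \eqref{two} we have $q(\beta)\leq q_0$, so the smooth tensor $G_0$ is positive semidefinite. Moreover, $q(G_0)\equiv q_0$ and $|q_0|\geq3|c|$. By \eqref{id},
\begin{equation}\label{init}
4K_M\geq-\varepsilon c^2+(q_0-q(\beta))+u_\beta\geq-\varepsilon c^2+u_{G_0}.
\end{equation}
In particular, $K_M\geq-1/4$. Applying \eqref{proper} to $\cR+\frac14\Id$, we get $\|\cR\|\leq C$. Then \eqref{init} and \eqref{norm} give $\tr G_0\leq C$.

\smallskip
\noindent\emph{Step 2: evolving the barrier.}
By the doubling time estimate, the Ricci flow exists on an interval $[0,t_0]$, with $t_0$ depending only on $n$, and $\|\cR\|\leq C$ there. We use Uhlenbeck's trick, so that the bundle of isotropic planes does not depend on time. Solve
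\[
\partial_tG=\Delta G,\qquad G(0)=G_0.
\]
By Hamilton's maximum principle \cite{Ha}, $G$ stays positive semidefinite. The functions $q(G)$ and $\tr G$ solve the scalar heat equation. Hence $q(G)\equiv q_0$ and $\tr G\leq C$ on $[0,t_0]$.

Lemma~\ref{key}(ii) now provides a constant $a\geq1$, depending only on $n$, with the following property. Let $|\ell|\leq1$ and $\hat G=\theta G$ with $0<\theta\leq1$. If $K\geq\ell+u_{\hat G}$ at some point and time, with equality at $\sigma$, then
\begin{equation}\label{react}
2\<\cR^\#v,v\>\geq\tfrac1{64}q(\hat G)^2-a\big(u_{\hat G}(\sigma)+|\ell|\big).
\end{equation}

\smallskip
\noindent\emph{Step 3: the comparison.}
Set $t_1=\min\{t_0,1/a\}$ and $\varepsilon=2^{-12}t_1$. For $0\leq t\leq t_1$, define
\[
\hat G=\tfrac14e^{-at}G,\qquad\ell(t)=2^{-12}c^2(t-t_1),\qquad
\Theta=K-u_{\hat G}-\ell(t).
\]
On this interval,
\[
|q(\hat G)|\geq\frac{3|c|}{4e}\geq\frac{|c|}4,\qquad a|\ell|\leq2^{-12}c^2,\qquad\ell'=2^{-12}c^2.
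\]
By \eqref{init}, $\Theta\geq\frac34\varepsilon c^2>0$ at $t=0$.

Suppose that $\Theta$ has a first zero, at a time $t\leq t_1$ and a plane $\sigma$. Extend $\sigma$ by parallel translation along radial geodesics. At this point we have $(\partial_t-\Delta)\Theta\leq0$. On the other hand, $K$ is linear in $\cR$ and $u_G$ is linear in $G$. So \eqref{evol} and \eqref{react} give
\begin{align*}
(\partial_t-\Delta)\Theta&=2\|\cR v\|^2+2\<\cR^\#v,v\>+a\,u_{\hat G}(\sigma)-\ell'\\
&\geq\tfrac1{64}q(\hat G)^2-a|\ell|-\ell'\geq(2^{-10}-2^{-11})c^2>0,
\end{align*}
a contradiction. Thus $\Theta>0$ on $[0,t_1]$. Since $\ell(t_1)=0$, we conclude that $K>0$ at time $t_1$.
\end{proof}

\subsection{Submanifolds with $c=0$}

\begin{proposition}\label{rigid}
Let $n\geq5$, let $c$ be an isotropic lower bound along $f$, and assume \eqref{star}. If the compact manifold $M^n$ admits no metric of positive isotropic curvature, then alternative (ii) of Theorem~\ref{main} holds.
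\end{proposition}

\begin{proof}
By Lemma~\ref{gauss} and Proposition~\ref{Z}, we have $4c=q(\beta)$ everywhere, and $\beta=\beta^\sigma$ for all $\sigma\in\cZ$.

At each point, let $D$ be the largest subspace that is contained in $V_\sigma$ and invariant under $J_\sigma$ for all planes $\sigma\in\cZ$ at that point. Since $\cZ$ is invariant under parallel translation, $D$ is a parallel distribution. Its rank is $0$, $2$ or $4$. The image of each self-adjoint endomorphism $B_\nu$ lies in $V_\sigma$ and is $J_\sigma$-invariant for all $\sigma\in\cZ$. Hence it lies in $D$, and $B_\nu$ vanishes on $D^\perp$.

\smallskip
\noindent\emph{Case I: the rank is $0$ or $4$.}
We claim that $\beta=0$. This is clear if the rank is $0$. If it is $4$, take $\sigma\in\cZ$. Then $V_\sigma=D$, so $\cR(\zeta_a\wedge e_p)=0$. We have $K\geq u_{\beta/2}$, and both sides vanish at $\sigma$. Apply Lemma~\ref{key}(i) to $\beta/2$, with $\ell=0$ and $X=\zeta_a\wedge e_p$, which lies in $\fm$ by \eqref{L}. This gives $m_1=m_2=0$, so $\beta=\beta^\sigma=0$, as claimed.

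It follows that $\delta=-\frac12\tr\beta=0$, $\alpha_f=0$ and $c=0$. By Proposition~\ref{structure}, (ii)(a) holds.

\smallskip
\noindent\emph{Case II: the rank is $2$.}
The form $\beta$ is invariant under a complex structure on the plane $D$ and has trace $-2\delta$. So it equals $-\<\cdot,\cdot\>\delta$ on $D$. This means that $D\subset\mathcal D_f$ and $D^\perp\subset E_\delta$, and it gives $4c=q(\beta)=0$. If $\delta\equiv0$, then (ii)(a) holds as before. In any case $\tilde M=\Sigma^2\times N^{n-2}$ with $\pi_*(T\Sigma)=D$, and it remains to show that $N$ is a sphere.

Suppose that $N=N'\times N''$ with $\dim N'\geq1$ and $\dim N''\geq2$. Choose an orthonormal frame with $e_1\in T\Sigma$, $e_2\in TN'$ and $e_3,e_4\in TN''$. By \eqref{p3} the corresponding plane $\sigma$ lies in $\cZ$, but $V_\sigma$ does not contain $D$. This is impossible, so $N$ is irreducible. By Proposition~\ref{structure} it is a model factor, which settles the case $\dim N=3$.

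Let $\dim N\geq4$. If $N$ had no metric with $K>0$, then Proposition~\ref{Z} applied to $N$ would give a plane $\sigma\in\cZ$ with $V_\sigma\perp D$, which is again impossible. So $N$ is diffeomorphic to a sphere by Theorem~\ref{known}(v).
\end{proof}

This completes the proof of Theorem~\ref{main}. Corollary~\ref{cor} now follows from Theorem~\ref{known}(v).

\begin{remark}
\emph{The proofs of Theorem~\ref{four} and Proposition~\ref{rigid} do not use that $c$ is constant. By Berger's inequality, they therefore cover the pinching condition of \cite{V2}, with no sign assumption on the ambient sectional curvature.}
\end{remark}

\section{Examples and optimality}

\subsection{Products of space forms}

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
For $c>0$ we take the Clifford hypersurfaces $\Sf^2\times\Sf^{n-2}$, which were used in the same way in \cite{LLN}. For $c<0$ we take the tubes about a totally geodesic plane in hyperbolic space, and divide by a cocompact surface group acting on that plane.

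In both cases the principal curvatures are $\lambda$, with multiplicity $n-2$, and $-c/\lambda$, with multiplicity $2$, where $\lambda$ can be arbitrarily large. We compute
\[
S-4c-\frac{n^2H^2}{n-2}=\frac{2(n-4)}{n-2}\,\frac{c^2}{\lambda^2},\qquad
\tau=(n-2)(n-3)(c+\lambda^2)+2\Big(c+\frac{c^2}{\lambda^2}\Big),
\]
and let $\lambda\to\infty$.

For $c>0$ we have $\pi_2\neq0$, so Theorem~\ref{known}(iv) excludes positive isotropic curvature. For $c<0$ the fundamental group is torsion-free and not free. A standard connected sum with torsion-free fundamental group has free fundamental group, so Theorem~\ref{known}(v) excludes it in this case.
\end{proof}

\subsection{Prescribing the second fundamental form}

For a vector-valued symmetric bilinear form $\alpha$ with components $A_\nu$, define a curvature operator by
\[
\cG_\alpha(X\wedge Y)=\sum_\nu A_\nu X\wedge A_\nu Y.
\]

\begin{lemma}\label{realize}
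Let $(M,g)$ be compact, and let $\alpha$ be a symmetric bilinear form on $TM$ with values in a Euclidean vector bundle. Then $M$ has an isometric embedding with second fundamental form $\alpha$. If $\cR_M-\cG_\alpha$ is positive definite, the ambient manifold can be chosen with curvature operator bounded below by a positive constant.
\end{lemma}

\begin{proof}
Choose a metric connection on the bundle. At a point $\xi$ near the zero section, use the fiber metric on the vertical space and $g-2\<\alpha,\xi\>$ on the horizontal space, and declare these spaces orthogonal. The zero section then has second fundamental form $\alpha$. By the Gauss equation, the ambient curvature operator restricts to $\cR_M-\cG_\alpha$ on $\Lambda^2TM$.

Now multiply the metric by $e^{-\mu\|\xi\|^2}$. This changes neither $g$ nor $\alpha$. Along $M$, it adds to the curvature operator $0$ on tangential bivectors, $\mu$ on mixed ones and $2\mu$ on normal ones. If the tangential block is positive definite, then so is the whole operator for large $\mu$. It remains to pass to a small neighborhood of $M$.
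\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
Give $M=\CP^2\times\Sf^1$ the product metric, where $\CP^2$ has constant holomorphic sectional curvature $\Lambda$. Since $\pi_2(M)\neq0$, there is no metric on $M$ with $K>0$.

We claim that $K_M\geq0$ vanishes only at $\sigma_0=T^{1,0}\CP^2$ and at $\bar\sigma_0$. The curvature operator is nonnegative, and it is definite on the $(1,1)$-bivectors of $\CP^2$. Let $K_M(\sigma)=0$. Choose a basis $\zeta$, $w+s\partial_t$ of $\sigma$, with $\zeta$ and $w$ tangent to $\CP^2$. Then
\[
\zeta^{1,0}\otimes w^{0,1}=w^{1,0}\otimes\zeta^{0,1}.
\]
So either $w$ is a multiple of $\zeta$, or $\zeta$ and $w$ have the same pure type. In both cases $(w,w)=0$, and thus $s=0$. This rules out the first case and proves the claim.

Let $b=5H_0/3$. Let $\Phi$ be the tautological form on $T\CP^2$ with values in the bundle of traceless $J$-invariant symmetric tensors, scaled so that $\|\Phi\|^2=4c+\eta+b^2$. Adding a trivial line bundle, put
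\[
\delta=(b,0),\qquad\beta=\big(-\tfrac b2\,g_{\CP^2},\Phi\big),\qquad\alpha=\beta+\<\cdot,\cdot\>\delta,
\]
and embed $M$ by Lemma~\ref{realize}. Then $\tr\alpha=3\delta$, so $H=H_0$. Also $q(\beta)=4c+\eta$, which is the required value of $S$. By \eqref{id},
\[
4K_{\bar M}(f_*\sigma)-4c=4K_M(\sigma)+\eta-\|\beta'\|^2-\tfrac12\|\tr\beta'\|^2.
\]
In an adapted orthonormal frame, $\beta$ is independent of $\Lambda$ and $K_M$ is proportional to $\Lambda$. Since $\beta'=0$ at $\sigma_0$ and $\bar\sigma_0$, the right-hand side is positive on a fixed neighborhood of these planes. By the claim, it is positive outside this neighborhood as well when $\Lambda$ is large.
\end{proof}

\subsection{Connected sums and surgeries}

For $k=2,3$, let $\mathcal C_k$ be the set of algebraic curvature operators $\cR$ for which there is a form $\alpha$ with
\begin{equation}\label{cone}
\cR-\cG_\alpha>0,\qquad\|\alpha\|^2<\frac{\|\tr\alpha\|^2}{n-k}.
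\end{equation}
All terms involving $\alpha$ are linear in $G_\alpha=\sum_\nu A_\nu\otimes A_\nu$. Hence $\mathcal C_k$ is an open, convex, $O(n)$-invariant cone.

\begin{lemma}\label{Ck}
\begin{enumerate}
\item The curvature operator of $\Sf^j\times\R^{n-j}$ lies in $\mathcal C_k$ for $j>n-k$.
\item If $M^n$ is compact with curvature operator in $\mathcal C_k$, then for every $c\geq0$ it embeds, after rescaling, in a manifold with curvature operator at least $c$ so that $S<n^2H^2/(n-k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This operator is $\cG_A$, where $A$ is an orthogonal projection of rank $j$, and $j<j^2/(n-k)$. For the traceless form $\gamma$ in the proof of Proposition~\ref{flow}, the operator $\cG_\gamma$ is $O(n)$-invariant and has scalar curvature $-\|\gamma\|^2$. So it is a negative multiple of the identity, and $\alpha=(A,s\gamma)$ satisfies \eqref{cone} for small $s>0$.

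(ii) A partition of unity gives a smooth positive semidefinite tensor $G$ satisfying \eqref{cone} at every point. After adding a small multiple of the identity, $G$ is positive definite. Then $G^{1/2}$ defines a smooth form $\alpha$, with values in $\mathrm{Sym}^2TM$, such that $G_\alpha=G$. Apply Lemma~\ref{realize} and rescale.
\end{proof}

We use the following theorem of Hoelzel \cite{Ho}. Suppose that an open, convex, $O(n)$-invariant cone of curvature operators contains that of $\Sf^j\times\R^{n-j}$, where $2\leq j\leq n-1$. Then the existence of a metric with curvature in this cone is preserved by surgeries of codimension $j+1$.

\begin{proof}[Proof of Theorem~\ref{sharp}(iii)]
By Lemma~\ref{Ck}(i), each summand has curvature in $\mathcal C_2$. By Hoelzel's theorem, the connected sum carries such a metric too. Now apply Lemma~\ref{Ck}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
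Choose $j\in\{1,2\}$ with $n-j$ odd. Let $M_0$ be the product of a flat $j$-torus and a round lens space of dimension $n-j$ with fundamental group $\Z_d$. Its curvature lies in $\mathcal C_3$. By the K\"unneth formula, $H_p(M_0;\Z)$ contains $\Z_d$ for $3\leq p\leq n-3$.

Kill $\pi_1(M_0)$ by surgeries on circles. Then introduce the generators of $\Gamma$ by oriented surgeries on $0$-spheres, and its relations by surgeries on circles. The resulting manifold $M$ has fundamental group $\Gamma$. The trace of each surgery is obtained from one end by attaching a handle of index at most $2$, and from the other end by attaching a handle of index at least $n-1$. Hence $H_p(M;\Z)\cong H_p(M_0;\Z)$ for $3\leq p\leq n-3$.

By Lemma~\ref{Ck}(i) and Hoelzel's theorem, $M$ has a metric with curvature in $\mathcal C_3$. Lemma~\ref{Ck}(ii) gives an embedding with $S<n^2H^2/(n-3)$, and this implies \eqref{HW} for all $3\leq k\leq n/2$.
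\end{proof}

\end{document}
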